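\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\UU}{\mathbb{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\hull}[1]{\langle #1\rangle}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{A Simple Unstable Theory with Connected Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a continuous theory which is simple and unstable and in which the realizations of every complete type form a path-connected metric space. This gives an essentially continuous strictly simple theory in a sense which excludes examples built on $\R$-trees. The structure is a Urysohn space with distances in a compact lattice, equipped with a generic Lipschitz predicate. We also show that each of its definable functions into a Hilbert space has compact range.
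\end{abstract}

\maketitle

\section{Introduction}

Every classical theory can be viewed as a continuous theory, so every region of Shelah's classification contains continuous examples for a trivial reason. It is harder to decide which regions contain \emph{essentially continuous} examples, that is, theories which are as far from being discrete as those of Hilbert spaces, atomless probability algebras and the Urysohn sphere. For \emph{strictly simple} (simple but unstable) theories this is an old problem; see the introductions of \cite{EG} and \cite{Han}. The natural attempts fail. The randomization of a theory with the independence property has $\mathrm{TP}_2$ (Corollary 4.13 of \cite{BY2}), as does a Hilbert space with the distance to a generic subset \cite{BHV}, and the Urysohn sphere is not simple \cite{EG}.

The best previous result known to us is due to Hanson \cite{Han}. He proved that richly branching $\R$-forests with a generic binary predicate are strictly simple and have no non-algebraic imaginary type on which the metric is discrete. He also observed that $\R$-trees are still more discrete than the three structures named above, and he asked whether the stronger non-discreteness of those three is incompatible with strict simplicity. We make this distinction precise as follows; the wording is ours. Say that a theory has \emph{connected types} if the set of realizations, in the monster model, of every complete type over a small model is connected in the metric topology. Hilbert spaces, atomless probability algebras and the Urysohn sphere have connected types. No expansion of a richly branching $\R$-tree or $\R$-forest does, because its small spheres are totally disconnected and not compact.

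We prove that \emph{there is a strictly simple theory with connected types}. In our theory, the realizations of a complete type over any small set of real parameters are even path-connected and locally path-connected. In Section 2, we construct a compact distributive lattice $L$, and in Section 3 we construct a Urysohn space with distances in $L$. The main result, Theorem \ref{T:main}, is proved in Section 4. In Section 5, we deduce other forms of non-discreteness which fail for $\R$-trees, concerning imaginaries and open equivalence relations. In Section 6, we show that the connectedness does not come from a hidden Hilbert space or probability algebra.

Our compact range results are modeled on Goldbring's work \cite{Gold} on the Urysohn sphere. He uses free amalgamation of metric extensions to produce paths inside prescribed subsets of a saturated model. He then combines these paths with an explicit description of definable closure to show that definable functions other than projections have relatively compact range. We also work in a Urysohn space, but change the set of distances so that free amalgamation is compatible with simplicity. Ultrametric amalgamation has this compatibility, although real-valued ultrametrics are totally disconnected. We therefore take ultrametrics with values in a compact lattice whose largest element is a finite join of arbitrarily small elements.

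Several other ingredients are borrowed. The first compact lattices of this kind were found by Lawson \cite{Law}, and our logarithmic weights are modeled on his. We combine them with a standard device for producing pathological submeasures, which go back to \cite{HC}. Our $L$-spaces are the Heyting-valued sets of \cite{FS} with the order reversed, and ultrametric Urysohn spaces over finite distributive lattices appear in \cite{Br}. The use of a generic predicate to obtain a simple theory is due to Chatzidakis and Pillay \cite{CP}, and its Lipschitz form is the one used in \cite{Han}.

\

\noindent \textbf{Notations and Background}

\

We use continuous logic as presented in \cite{BBHU}. A monster model $\UU$ is $\kappa$-saturated and strongly $\kappa$-homogeneous for a strong limit cardinal $\kappa$ of uncountable cofinality, and \emph{small} means of size less than $\kappa$. Tuples have length $n\leq\omega$, and $\UU^n$ carries the metric $\max_i 2^{-i}d(a_i,b_i)$. The set $p(\UU)$ of realizations of a type $p$ is metrically closed. Definable predicates over $A$ correspond to continuous functions on $S_n(A)$ and are uniformly continuous. By saturation, a small type-definable set is compact. An imaginary sort is a definable subset of the quotient of $\UU^\omega$ by a definable pseudometric; again by saturation, every imaginary is the image of a real tuple.

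A type $p(\bar x,C)$ \emph{does not divide} over $A$ if $\bigcup_{i<\omega}p(\bar x,C_i)$ is consistent for every $A$-indiscernible sequence $(C_i)$ beginning with $C$. A theory in a countable signature is \emph{simple} if every complete type in finitely many variables does not divide over some countable subset of its domain; see \cite{BY1}. A theory has the \emph{independence property} if there are a definable predicate $\psi$ and elements $a_i$ ($i<\omega$) and $b_J$ ($J\subseteq\omega$) such that $\psi(a_i,b_J)$ is $1$ for $i\in J$ and $0$ for $i\notin J$. Such a theory is unstable.

We will use two further standard facts. First, every model of $\operatorname{Th}(M)$ embeds elementarily into an ultrapower of $M$ (Section 5 of \cite{BBHU}). Second, a $1$-Lipschitz function from a subset of a pseudometric space to $[0,1]$ extends to such a function on the whole space (McShane's theorem).

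\section{A Compact Lattice of Distances}

For $k\geq 1$, let $D_k$ be the set of $2^k$-element subsets of $\{1,\ldots,2^{k+1}\}$. Let $\Omega=\prod_{k\geq1}D_k$ and let $\BB$ be its algebra of clopen sets. The \emph{cells of level $k$} are the sets $\{u\in\Omega \mid i\in u_k\}$, for $1\leq i\leq 2^{k+1}$. Every point of $\Omega$ lies in exactly half of the cells of level $k$. If $\mathcal C$ is a finite family of cells, $m_k$ of which have level $k$, we set
$$w(\mathcal C)=\max_{k\geq 1}\frac{\log_2(1+m_k)}{k}.$$
For $E\in\BB$, let $\varphi(E)$ be the infimum of $w(\mathcal C)$ over the finite families $\mathcal C$ which cover $E$.

\begin{lemma}\label{L:phi}
\
\begin{enumerate}
\item $\varphi$ is monotone and subadditive, $\varphi(\emptyset)=0$, $\varphi(\Omega)=1$, and $\varphi(C)\leq 1/k$ for every cell $C$ of level $k$.
\item There are a dense set $Q\subseteq[0,1]$ containing $0$ and $1$ and sets $E_t\in\BB$ ($t\in Q$) such that $E_0=\emptyset$, $E_1=\Omega$, and $t\mapsto E_t$ is uniformly continuous for the pseudometric $\varphi(E\sd F)$.
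\end{enumerate}
\end{lemma}

\begin{proof}
(1) Subadditivity follows from $1+m+m'\leq(1+m)(1+m')$, and only the value of $\varphi(\Omega)$ needs further comment. If $w(\mathcal C)<1$, then $m_k<2^k$ for all $k$. We can then choose each $u_k$ to avoid the indices of the cells of level $k$ in $\mathcal C$, so $\mathcal C$ does not cover $\Omega$. On the other hand, any $2^k+1$ cells of level $k$ cover $\Omega$, and $\log_2(2^k+2)/k\to1$.

(2) Order each $D_k$ and let $R_k=|D_1|\cdots|D_k|$. For $t=j/R_k$, let $E_t$ be the union of the first $j$ cylinders of length $k$ in the lexicographic order. This set depends only on $t$. If $|t-t'|\leq1/R_k$, then $E_t\sd E_{t'}$ is covered by two cylinders of length $k$. Each of these lies in a cell of level $k$, so $\varphi(E_t\sd E_{t'})\leq2/k$.
\end{proof}

Call a pseudometric $\rho$ on $\BB$ \emph{admissible} if it is totally bounded and
$$\rho(E\cup G,F\cup G)\leq\rho(E,F)\leq\varphi(E\sd F)\qquad\text{for all }E,F,G\in\BB.$$
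The next lemma is the reason for the logarithms. It would be false for an atomless measure in place of $\varphi$.

\begin{lemma}\label{L:ap}
The pseudometric $\delta_0(E,F)=\sup_{G\in\BB}|\varphi(E\cup G)-\varphi(F\cup G)|$ is admissible.
\end{lemma}

\begin{proof}
The two inequalities are immediate, so we prove total boundedness. Fix $K\geq1$. Call a finite family of cells a \emph{head} if all of its levels are at most $K$, and a \emph{tail} if all of them exceed $K$. There are finitely many heads. For a head $\mathcal H$, let $t_{\mathcal H}(E)\in[0,1]$ be the infimum of $w(\mathcal T)$ over the tails $\mathcal T$ such that $\mathcal H\cup\mathcal T$ covers $E$. Then
$$\varphi(E)=\min_{\mathcal H}\max(w(\mathcal H),t_{\mathcal H}(E)).$$
Since $1+m+m'\leq2(1+\max(m,m'))$, any two tails satisfy $w(\mathcal T\cup\mathcal T')\leq\max(w(\mathcal T),w(\mathcal T'))+1/K$. Hence
$$0\leq t_{\mathcal H}(E\cup G)-\max(t_{\mathcal H}(E),t_{\mathcal H}(G))\leq 1/K.$$
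It follows that $\delta_0(E,F)\leq2/K$ whenever $|t_{\mathcal H}(E)-t_{\mathcal H}(F)|\leq1/K$ for all heads $\mathcal H$. Thus $\BB$ is a finite union of sets of $\delta_0$-diameter at most $2/K$.
\end{proof}

We need a finer pseudometric, which also records the ways in which a set can be split. Let $\Dec(E)=\{(E_1,E_2)\in\BB^2\mid E_1\cup E_2=E\}$. Given $\rho$, let $\rho'(E,F)$ be the Hausdorff distance between $\Dec(E)$ and $\Dec(F)$, where $\BB^2$ carries the maximum of the $\rho$-distances of the coordinates.

\begin{lemma}
If $\rho$ is admissible, then so are $\rho'$ and $\max(\rho,\rho')$.
\end{lemma}

\begin{proof}
The nonempty subsets of a totally bounded space are totally bounded in the Hausdorff distance, and a maximum of two totally bounded pseudometrics is totally bounded. It remains to check the inequalities for $\rho'$.

Let $(X_1,X_2)\in\Dec(E\cup G)$, and put $E_i=X_i\cap E$ and $G_i=X_i\cap G$. Then $(E_1,E_2)\in\Dec(E)$. For any $(F_1,F_2)\in\Dec(F)$, we have $(F_1\cup G_1,F_2\cup G_2)\in\Dec(F\cup G)$ and $\rho(X_i,F_i\cup G_i)\leq\rho(E_i,F_i)$. By symmetry, $\rho'(E\cup G,F\cup G)\leq\rho'(E,F)$.

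Next, given $(E_1,E_2)\in\Dec(E)$, put $F_i=(E_i\cap F)\cup(F\setminus E)$. Then $(F_1,F_2)\in\Dec(F)$ and $E_i\sd F_i\subseteq E\sd F$. By symmetry, $\rho'(E,F)\leq\varphi(E\sd F)$.
\end{proof}

Set $\delta_{n+1}=\max(\delta_n,\delta_n')$ and $\delta=\sum_{n\geq0}2^{-n-2}\delta_n$. Then $\delta$ is admissible. Let $(L,\delta)$ be the completion of the associated metric space, and write $[E]$ for the image of $E\in\BB$ in $L$. The space $L$ is compact. Union extends to a continuous semilattice operation $\vee$ on $L$, and we have
\begin{equation}\label{E:delta}
\delta(\lambda\vee\nu,\mu\vee\nu)\leq\delta(\lambda,\mu)\leq \tfrac12,\qquad \delta([E],[F])\leq\tfrac12\varphi(E\sd F).
\end{equation}
The order defined by $\lambda\leq\mu\Leftrightarrow\lambda\vee\mu=\mu$ is closed. Its least element is $0=[\emptyset]$ and its greatest element is $1=[\Omega]$. These are distinct because $\delta_0(\emptyset,\Omega)=1$.

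\begin{prop}\label{P:L}
$L$ is a complete distributive lattice with the following properties.
\begin{enumerate}
\item $\lambda\vee\bigwedge S=\bigwedge_{\mu\in S}(\lambda\vee\mu)$ for all $\lambda\in L$ and $S\subseteq L$.
\item Every subset of $L$ has a countable subset with the same infimum.
\item If $\lambda_j\to\mu\vee\nu$ along an ultrafilter, then we can write $\lambda_j=\mu_j\vee\nu_j$ with $\mu_j\to\mu$ and $\nu_j\to\nu$.
\end{enumerate}
\end{prop}

\begin{proof}
We first claim that for every $\epsilon>0$ there is $\eta>0$ such that
\begin{equation}
\delta(F,E_1\cup E_2)<\eta\ \Longrightarrow\ F=F_1\cup F_2\text{ for some }F_i\text{ with }\delta(F_i,E_i)<\epsilon. \tag{$\dagger$}
\end{equation}
Choose $m$ with $2^{-m}<\epsilon/2$ and let $\eta=2^{-m-4}\epsilon$. The hypothesis gives $\delta_m'(F,E_1\cup E_2)<\epsilon/2$, so there is $(F_1,F_2)\in\Dec(F)$ with $\delta_m(F_i,E_i)<\epsilon/2$. Since $\delta\leq\delta_m+2^{-m}$, the claim follows.

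By density and compactness, $(\dagger)$ also holds for elements of $L$, with $\leq\epsilon$ in the conclusion. We obtain (3) by choosing, for each $j$, a decomposition of $\lambda_j$ as close as possible to $(\mu,\nu)$.

Since the order is closed, any cluster point of an increasing net is its supremum, and any cluster point of a decreasing net is its infimum. By compactness, monotone nets converge. Applying this to the finite joins from a set shows that $L$ is complete. Applying it to finite meets shows that $\bigwedge S$ is the limit of the finite meets from $S$. As $L$ is metrizable, this gives (2).

Now suppose that $\lambda\leq\mu_1\vee\mu_2$. Choose sequences with $[E^j]\to\lambda$ and $[F_i^j]\to\mu_i$. Then $\delta(E^j\cup F_1^j\cup F_2^j,F_1^j\cup F_2^j)\to0$. By $(\dagger)$, we can write $E^j\cup F_1^j\cup F_2^j=G_1^j\cup G_2^j$ with $[G_i^j]\to\mu_i$. Along a subsequence, $[E^j\cap G_i^j]$ converges to some $\lambda_i\leq\mu_i$ for $i=1,2$, and $\lambda=\lambda_1\vee\lambda_2$. Hence $L$ is distributive. This proves (1) for finite $S$, and the general case follows from the continuity of $\vee$.
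\end{proof}

We do not claim that $\wedge$ is continuous, and we will never need it to be.

\section{The Urysohn Space over $L$}

An \emph{$L$-space} is a set $X$ with a symmetric function $s:X^2\to L$ satisfying
$$s(x,z)\leq s(x,y)\vee s(y,z).$$
We do not require that $s(x,x)=0$. Instead we write $h(x)=s(x,x)$ and note that $h(x)\leq s(x,y)$ for all $y$. One should picture $x$ as a ball of radius $h(x)$, and $s(x,y)$ as the radius of the smallest ball containing both $x$ and $y$.

For $A\subseteq X$, set $s(x,A)=\bigwedge_{a\in A}s(x,a)$. Any two sides of a triangle have the same join, so Proposition \ref{P:L}(1) gives
\begin{equation}\label{E:sym}
s(x,y)\vee s(x,A)=\bigwedge_{a\in A}\bigl(s(x,a)\vee s(a,y)\bigr)=s(x,y)\vee s(y,A).
\end{equation}
In particular, each of the inequalities $s(x,y)\geq s(x,A)$ and $s(x,y)\geq s(y,A)$ is equivalent to
\begin{equation}\label{E:free}
s(x,y)=\bigwedge_{a\in A}\bigl(s(x,a)\vee s(a,y)\bigr).
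\end{equation}

To obtain a real-valued distance, let $e(\lambda,\mu)=\min\{\delta(\lambda,\nu)\mid\nu\geq\mu\}$ and put
$$d(x,y)=e(h(x),s(x,y))+e(h(y),s(x,y)).$$

\begin{lemma}\label{L:d}
The function $e$ is continuous, is increasing in its second variable, and satisfies $e(\lambda\vee\nu,\mu\vee\nu)\leq e(\lambda,\mu)\leq\delta(\lambda,\mu)$. On any $L$-space, $d$ is a pseudometric bounded by $1$, and $d(x,y)=0$ if and only if $h(x)=s(x,y)=h(y)$. Moreover, $\delta(s(x,z),s(y,z))\leq2d(x,y)$.
\end{lemma}

\begin{proof}
The monotonicity of $e$ and the stated inequalities for $e$ follow from its definition and \eqref{E:delta}. Also, $e(\lambda,\mu)=0$ exactly when $\mu\leq\lambda$. If $\nu\geq\mu$ and $\nu'\geq\mu'$, then
$$\delta(\lambda,\nu\vee\nu')\leq\delta(\lambda,\nu)+\delta(\nu\vee\mu,\nu\vee\nu')\leq\delta(\lambda,\nu)+\delta(\mu,\nu').$$
Thus $e(\lambda,\mu')\leq e(\lambda,\mu)+e(\mu,\mu')$. Together with $e\leq\delta$, this shows that $e$ is continuous. It also gives
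\begin{align*}
e(h(x),s(x,z))&\leq e(h(x),s(x,y))+e\bigl(s(x,y)\vee h(y),\,s(x,y)\vee s(y,z)\bigr)\\
&\leq e(h(x),s(x,y))+e(h(y),s(y,z)).
\end{align*}
Adding the same inequality with $x$ and $z$ exchanged yields the triangle inequality for $d$.

If $\lambda\leq\mu\leq\nu$, then $\delta(\mu,\nu)\leq\delta(\lambda,\nu)$ by \eqref{E:delta}. Hence $\delta(\lambda,\mu)\leq2e(\lambda,\mu)$ whenever $\lambda\leq\mu$. Let $\theta=s(x,y)\vee s(x,z)=s(x,y)\vee s(y,z)$. Then
$$\delta(s(x,z),\theta)\leq\delta(h(x),s(x,y))\leq2e(h(x),s(x,y)),$$
and similarly with $x$ and $y$ exchanged. The last assertion follows.
\end{proof}

\begin{lemma}\label{L:amalg}
Suppose that $X$ and $Y$ are $L$-spaces which agree on $A=X\cap Y$. Then \eqref{E:free}, for $x\in X$ and $y\in Y$, makes $X\cup Y$ an $L$-space extending $X$ and $Y$. In this space, $s(x,Y)=s(x,A)$ for all $x\in X$.
\end{lemma}

\begin{proof}
If $x$ or $y$ lies in $A$, then \eqref{E:free} returns the given value of $s(x,y)$. By symmetry, it suffices to consider triangles with $x,x'\in X$ and $y\in Y$. Proposition \ref{P:L}(1) gives $s(x,y)\leq s(x,x')\vee s(x',y)$, and also
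$$s(x,y)\vee s(y,x')=\bigwedge_{a,a'\in A}\bigl(s(x,a)\vee s(a,y)\vee s(y,a')\vee s(a',x')\bigr)\geq s(x,x').$$
The last assertion is clear from \eqref{E:free}.
\end{proof}

We call this space the \emph{free amalgam} of $X$ and $Y$ over $A$. As for ordinary metric spaces, a function $f:X\to L$ is \emph{Kat\v{e}tov} if
$$f(x)\leq f(y)\vee s(x,y)\quad\text{and}\quad s(x,y)\leq f(x)\vee f(y)\qquad\text{for all }x,y\in X.$$
In this case $f(x)\vee f(y)=s(x,y)\vee f(y)$. A one-point extension $X\cup\{b\}$ is specified by a Kat\v{e}tov function $f=s(b,\cdot)$ and an arbitrary value $h(b)\leq\bigwedge_xf(x)$.

A \emph{marked space} is an $L$-space with a function $P:X\to[0,1]$ which is $1$-Lipschitz for $d$. An \emph{isometry} is a map preserving $s$, and an \emph{embedding} is an isometry which also preserves $P$. We tacitly identify points at $d$-distance $0$. By Lemma \ref{L:d}, the completion of a marked space is a metric structure in the countable signature consisting of $P$ and the predicates $\delta(s(x,y),[E])$ for $E\in\BB$. Since $L$ is compact and $\vee$ and $e$ are continuous, an ultraproduct of marked spaces is a marked space, with $s$ computed as the ultralimit in $L$.

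The next lemma is what allows the extension property of a Urysohn space to pass to saturated models.

\begin{lemma}\label{L:lift}
Let $Y$ be an ultraproduct of marked spaces $Y_j$. Let $Y\cup\{b\}$ be a marked extension such that $s(b,Y)=s(b,F)$ for some nonempty finite $F\subseteq Y$. Then $Y\cup\{b\}$ is the ultraproduct of marked extensions $Y_j\cup\{b_j\}$.
\end{lemma}

\begin{proof}
Let $f=s(b,\cdot)$ and $\nu=s(b,F)$, and fix a representative $(y_j)$ of each $y\in F$. For $y,z\in F$, we have $s(y_j,z_j)\vee f(y)\vee f(z)\to f(y)\vee f(z)$. By Proposition \ref{P:L}(3), the left side equals $\alpha_j^{yz}\vee\beta_j^{yz}$, where $\alpha_j^{yz}\to f(y)$ and $\beta_j^{yz}\to f(z)$. Put $\mu_j(y)=\bigvee_{z\in F}(\alpha_j^{yz}\vee\beta_j^{zy})$. Then $\mu_j(y)\to f(y)$ and $s(y_j,z_j)\leq\mu_j(y)\vee\mu_j(z)$ for all $y,z\in F$.

By distributivity,
$$g_j(x)=\bigwedge_{y\in F}\bigl(\mu_j(y)\vee s(y_j,x)\bigr)$$
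is a Kat\v{e}tov function on $Y_j$, and $g_j(y_j)\leq\mu_j(y)$. The ultralimit $g$ of the $g_j$ is therefore a Kat\v{e}tov function on $Y$ with $g\leq f$ on $F$. For $x\in Y$ and $y\in F$, it follows that
$$g(x)\vee f(y)=s(x,y)\vee f(y)=f(x)\vee f(y).$$
Taking the meet over $y\in F$ gives $g(x)\vee\nu=f(x)\vee\nu=f(x)$. Define $s(b_j,x)=g_j(x)\vee\nu$ and $h(b_j)=h(b)$. As $h(b)\leq\nu$, these are one-point extensions, and their ultraproduct is $Y\cup\{b\}$ as an $L$-space.

It remains to define $P(b_j)$. The values which keep $P$ $1$-Lipschitz form a nonempty closed subinterval of $[0,1]$, and we choose the one nearest to $P(b)$. Suppose that $|P(b_j)-P(b)|>\epsilon>0$ for almost all $j$. For these $j$, there is $x_j\in Y_j$ with $|P(b)-P(x_j)|>d(b_j,x_j)+\epsilon$. The point $(x_j)$ then contradicts the fact that $P$ is $1$-Lipschitz on $Y\cup\{b\}$. Hence $P(b_j)\to P(b)$.
\end{proof}

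Marked spaces are closed under unions of chains and under completion. The usual chain construction therefore gives a complete marked space $M$ which is \emph{existentially closed}. This means that, for all finite $\bar a$ in $M$, all finite $\bar b$ in a marked extension of $M$, and all $\epsilon>0$, there is $\bar c$ in $M$ such that the values of $s$ and $P$ on $\bar a\bar c$ are within $\epsilon$ of those on $\bar a\bar b$.

For the rest of the paper, $T=\operatorname{Th}(M)$ and $\UU$ is a monster model of $T$. We also fix an ultrapower $N$ of $M$ with $\UU\preceq N$. Both $N$ and $\UU$ are marked spaces.

\begin{lemma}\label{L:real}
Let $Y\supseteq N$ be a marked space, and let $D\subseteq\UU$ and $B\subseteq Y$ be small. Suppose that for each $b\in B$ there is a nonempty finite $F_b\subseteq N$ with $s(b,N)=s(b,F_b)$. Then there is an embedding $D\cup B\to\UU$ which fixes $D$.
\end{lemma}

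\begin{proof}
By saturation, it suffices to approximate the values of $s$ and $P$ on a finite tuple $\bar a$ from $D$ and points $b_1,\ldots,b_n\in B$. Apply Lemma \ref{L:lift} $n$ times, using the finite set $F_{b_i}\cup\{b_1,\ldots,b_{i-1}\}$ at the $i^{\text{th}}$ step. This presents $N\cup\{b_1,\ldots,b_n\}$ as an ultraproduct of marked extensions of $M$. Using existential closedness in each factor, we find arbitrarily good approximations in $N$. Since $\UU\preceq N$, we also find them in $\UU$.
\end{proof}

We now describe the part of the definable closure which we will need. The \emph{hull} of a small set $A\subseteq\UU$ is
$$\hull A=\{x\in\UU\mid s(x,A)=h(x)\}.$$
We call $A$ \emph{full} if it is small and $\hull A=A$.

\begin{lemma}\label{L:hull}
Let $A\subseteq\UU$ be small.
\begin{enumerate}
\item The map $x\mapsto s(x,\cdot)|_A$ is a bijection from $\hull A$ onto the set of Kat\v{e}tov functions on $A$. In particular, $\hull A$ is small and is fixed pointwise by every automorphism fixing $A$ pointwise.
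\item $A\subseteq\hull A$, and $s(x,\hull A)=s(x,A)$ for all $x\in\UU$. In particular, $\hull A$ is the smallest full set containing $A$.
\item Every isometry $\sigma:A\to\UU$ extends uniquely to an isometry $\hull A\to\UU$, and the image of this extension is $\hull{\sigma(A)}$.
\item For $x,y\in\UU$, there is a unique point $z$ with $h(z)=s(z,x)=s(z,y)=s(x,y)$, which we denote by $x\vee y$. It lies in $\hull x\cap\hull y$, and $d(x,y)=d(x,z)+d(z,y)$.
\item If $X$ and $Y$ are full, then $X\cup Y$ is the free amalgam of $X$ and $Y$ over $X\cap Y$.
\item The full sets form a distributive lattice under the operations $X\cap Y$ and $\hull{X\cup Y}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $x\in\hull A$, then $s(x,y)\geq s(x,A)$ for every $y$, so \eqref{E:free} holds for every $y$. Hence two points $x,x'\in\hull A$ inducing the same function on $A$ satisfy $h(x)=s(x,x')=h(x')$, and so they are equal.

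For surjectivity, let $f$ be Kat\v{e}tov on $A\neq\emptyset$ and let $r=\bigwedge_af(a)$. Given a nonempty finite $F\subseteq A$, form the extension $F\cup\{b\}$ with $s(b,\cdot)=f|_F$ and $h(b)=r$. Amalgamate it freely with $N$ over $F$, and extend $P$ to $b$ by McShane's theorem. Lemma \ref{L:real} gives $x\in\UU$ with $h(x)=r$ and $s(x,\cdot)=f$ on $F$. By saturation, a single $x$ works for all $F$, and this $x$ lies in $\hull A$. For $A=\emptyset$, we need a point with $h(x)=1$, and the constant function $1$ on any singleton provides one.

(2) The inclusion is clear. For $y\in\hull A$, \eqref{E:sym} gives $s(x,A)\leq s(x,y)\vee h(y)=s(x,y)$.

(3) An isometric extension must send $x\in\hull A$ to the point of $\hull{\sigma(A)}$ with the corresponding Kat\v{e}tov function. By (1), this rule defines a bijection, and by \eqref{E:free} it is an isometry.

(4) By (1), there is a unique $z$ with $h(z)=s(z,x)=s(x,y)$. Then $h(z)\leq s(z,y)\leq s(z,x)\vee s(x,y)=h(z)$, so $z\in\hull x\cap\hull y$. Finally, $d(x,z)=e(h(x),s(x,y))$ and $d(z,y)=e(h(y),s(x,y))$.

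(5) For $x\in X$ and $y\in Y$, the point $x\vee y$ lies in $X\cap Y$. Hence $s(x,y)\geq s(x,X\cap Y)$, which is equivalent to \eqref{E:free} over $X\cap Y$.

(6) Let $X,Y,Z$ be full. By (4), each $z\in Z$ satisfies $s(z,X)=s(z,X\cap Z)$ and $s(z,Y)=s(z,Y\cap Z)$. Therefore $\hull{X\cup Y}\cap Z=\hull{(X\cap Z)\cup(Y\cap Z)}$.
\end{proof}

\begin{prop}\label{P:ext}
Let $A\subseteq D\subseteq\UU$, with $A$ full and $D$ small. For every small marked space $B\supseteq A$, there is an embedding $\tau:B\to\UU$ which fixes $A$ and satisfies $\tau(B)\cap D=A$.
\end{prop}

\begin{proof}
We may assume that $B\cap N=A$. Let $Y$ be the free amalgam of $B$ and $N$ over $A$. Given $b\in B$, Lemma \ref{L:hull}(1) provides $c\in A$ with $s(c,\cdot)=s(b,\cdot)$ on $A$. Then
$$s(b,N)=s(b,A)=h(c)=s(b,c).$$

We check that $P$ is $1$-Lipschitz on $Y$. Let $y\in N$ and $\lambda=s(b,y)$. Since $\lambda\geq h(c)$, there is $z\in\hull c\subseteq A$ with $h(z)=s(z,c)=\lambda$. The triangle inequality gives first $s(b,z)=\lambda$ and then $s(z,y)=\lambda$. Thus $d(b,y)=d(b,z)+d(z,y)$. As $z\in B\cap N$, we get $|P(b)-P(y)|\leq d(b,y)$.

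Lemma \ref{L:real}, with $F_b=\{c\}$, now gives an embedding $\tau:D\cup B\to\UU$ fixing $D$. If $\tau(b)\in D$, then $h(b)=s(b,D)=s(b,A)$, whence $\tau(b)\in\hull A=A$.
\end{proof}

\begin{cor}\label{C:elem}
If $A$ is full, then every embedding $\sigma:A\to\UU$ is elementary.
\end{cor}

\begin{proof}
The set $\sigma(A)$ is full by Lemma \ref{L:hull}(3). For any $x\in\UU$, Proposition \ref{P:ext} extends $\sigma$ to an embedding of $\hull{Ax}$, and the same applies to $\sigma^{-1}$. Thus the embeddings with full domain form a back-and-forth system.
\end{proof}

\section{Simplicity and Connectedness}

The proof of the main theorem rests on two facts about independence. For $A$ full, we say that $\bar b$ is \emph{independent from $C$ over $A$} if $\hull{A\bar b}\cap\hull{AC}=A$.

\begin{lemma}\label{L:ind}
Let $A$ be full and let $C$ be small.
\begin{enumerate}
\item Every complete type over $A$ has a realization independent from $C$ over $A$.
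\item If $s(b,c)\geq s(b,A)$ for all coordinates $b$ of $\bar b$ and all $c\in C$, then $\bar b$ is independent from $C$ over $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take any realization $\bar b$, apply Proposition \ref{P:ext} with $B=\hull{A\bar b}$ and $D=\hull{AC}$, and use Corollary \ref{C:elem}.

For (2), let $y\in\hull{AC}$. By Lemma \ref{L:hull}(2), each coordinate $b$ satisfies $s(b,y)\geq s(b,AC)=s(b,A)$. By \eqref{E:sym}, $s(y,b)\geq s(y,A)$. Hence $s(y,A\bar b)=s(y,A)$, so $y\in\hull{A\bar b}$ implies $y\in A$.
\end{proof}

\begin{lemma}\label{L:glue}
Let $A$ be full, and let $(C_i)$ be a nonempty countable family of full sets containing $A$. Suppose that $\bar b_i$ is independent from $C_i$ over $A$ and that $\bar b_i\equiv_{C_i\cap C_j}\bar b_j$ for all $i,j$. Then $\bigcup_i\tp(\bar b_i/C_i)$ is consistent.
\end{lemma}

\begin{proof}
Let $D=\hull{\bigcup_iC_i}$. Let $\bar b$ realize the common type of the $\bar b_i$ over $A$ and be independent from $D$ over $A$. Put $B=\hull{A\bar b}$ and $X_i=\hull{B\cup C_i}$. By Lemma \ref{L:hull}(6),
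$$X_i\cap D=C_i\qquad\text{and}\qquad X_i\cap X_j=\hull{(C_i\cap C_j)\bar b}.$$

There is an isometry of $B$ onto $\hull{A\bar b_i}$ which fixes $A$ and sends $\bar b$ to $\bar b_i$. Both of these sets meet $C_i$ in $A$. By Lemma \ref{L:hull}(5), the union of this map with the identity on $C_i$ is again an isometry. It extends to an isometry $\sigma_i$ of $X_i$ onto $\hull{C_i\bar b_i}$.

Let $\alpha$ be an automorphism which fixes $C_i\cap C_j$ and sends $\bar b_i$ to $\bar b_j$. By the uniqueness in Lemma \ref{L:hull}(3), $\alpha\sigma_i=\sigma_j$ on $X_i\cap X_j$. Hence $P\sigma_i=P\sigma_j$ on $X_i\cap X_j$. Also, $P\sigma_i=P$ on $X_i\cap D$. We may therefore define $P'$ on $W=D\cup\bigcup_iX_i$ by taking $P'=P$ on $D$ and $P'=P\sigma_i$ on $X_i$.

The function $P'$ is $1$-Lipschitz on $D$ and on each $X_i$. If $x$ lies in one of these full sets and $y$ lies in another, then $x\vee y$ lies in both. By Lemma \ref{L:hull}(4), $P'$ is $1$-Lipschitz on $W$. Proposition \ref{P:ext} gives an embedding $\tau:(W,s,P')\to\UU$ fixing $D$. Now $\tau\sigma_i^{-1}$ is an embedding of $\hull{C_i\bar b_i}$ which fixes $C_i$ and sends $\bar b_i$ to $\tau(\bar b)$. By Corollary \ref{C:elem}, $\tau(\bar b)\equiv_{C_i}\bar b_i$ for every $i$.
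\end{proof}

Here is the main result of the paper.

\begin{thm}\label{T:main}
The theory $T$ has the following properties.
\begin{enumerate}
\item $T$ is simple.
\item $T$ has the independence property, and so is unstable.
\item For every small $A\subseteq\UU$, every $n\leq\omega$ and every $p\in S_n(A)$, the metric space $p(\UU)$ is path-connected.
\end{enumerate}
\end{thm}

We begin with (1). Let $\bar b$ be finite and let $C$ be small. By Proposition \ref{P:L}(2), there is a countable $A_0\subseteq C$ with $s(b,A_0)=s(b,C)$ for each coordinate $b$ of $\bar b$. By Lemma \ref{L:ind}(2), $\bar b$ is independent from $C$ over $A=\hull{A_0}$. We show that $\tp(\bar b/C)$ does not divide over $A_0$.

Any $A_0$-indiscernible sequence beginning with $C$ has the form $(\alpha_i(C))_{i<\omega}$, where the $\alpha_i$ are automorphisms fixing $A_0$, and hence fixing $A$. Put $C_i=\alpha_i(\hull C)$ and $\bar b_i=\alpha_i(\bar b)$. Then $\bar b_i$ is independent from $C_i$ over $A$. Automorphisms which agree on $C$ agree on $\hull C$, so the sequence $(C_i)$, enumerated through the $\alpha_i$, is also indiscernible.

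Suppose that $i<j$ and $z\in C_i\cap C_j$, say $z=\alpha_i(x)=\alpha_j(y)$ with $x,y\in\hull C$. Indiscernibility gives $\alpha_i(x)=\alpha_{j+1}(y)=\alpha_j(x)$. Thus $\alpha_j\alpha_i^{-1}$ fixes $C_i\cap C_j$ pointwise, and so $\bar b_i\equiv_{C_i\cap C_j}\bar b_j$. By Lemma \ref{L:glue}, $\bigcup_i\tp(\bar b_i/C_i)$ is consistent. This proves (1).

We turn to (2). For large $k$, the images in $L$ of the cells of level $k$ are different from $1$, by \eqref{E:delta}, while their join is $1$. Splitting a minimal subfamily with join $1$ into two nonempty parts gives $\lambda,\mu\neq1$ with $\lambda\vee\mu=1$. Note that $\lambda\wedge\mu$ is strictly below both $\lambda$ and $\mu$.

Consider an array of points $x_{iJ}$, with rows indexed by $i\in\omega\cup\{*\}$ and columns indexed by $J\in\mathcal P(\omega)\cup\{*\}$. Set $h(x_{iJ})=\lambda\wedge\mu$. For distinct points, let $s$ be $\lambda$ if they share a row, $\mu$ if they share a column, and $1$ otherwise. Since $\lambda\vee\mu=1$, this is an $L$-space. Adjoin the unique point $\infty$ of $\hull\emptyset$, with $s(\infty,\cdot)=1$.

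On pairs of distinct points, $d$ takes finitely many values, all positive. Choose $r_0\neq r_1$ in $[0,1]$ sufficiently close to $P(\infty)$. We then obtain a marked space by setting $P(x_{iJ})=r_1$ when $i\in J\subseteq\omega$ and $P(x_{iJ})=r_0$ otherwise. By Proposition \ref{P:ext}, we may regard it as a subspace of $\UU$.

For $t=0,1$, let $Z_t$ be the set of pairs $(a,b)\in\UU^2$ for which there is $x$ with
$$s(x,a)=\lambda,\qquad s(x,b)=\mu,\qquad h(x)=\lambda\wedge\mu,\qquad P(x)=r_t.$$
These sets are type-definable over $\emptyset$. The first three conditions place $x$ in $\hull{ab}$ and so determine it uniquely. Hence $Z_0\cap Z_1=\emptyset$. By Urysohn's lemma in $S_2(\emptyset)$, some definable predicate $\psi$ equals $0$ on $Z_0$ and $1$ on $Z_1$. Then $\psi(x_{i*},x_{*J})$ is $1$ for $i\in J$ and $0$ for $i\notin J$. This proves (2).

For (3), we move a tuple gradually to an independent copy of itself.

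\begin{lemma}\label{L:cube}
Let $A$ be full and let $p\in S_n(A)$. There are realizations $\bar b_E$ of $p$, for $E\in\BB$, such that:
\begin{enumerate}
\item corresponding coordinates of $\bar b_E$ and $\bar b_F$ are at distance at most $\varphi(E\sd F)$;
\item $\bar b_E$ is independent from $\bar b_{\Omega\setminus E}$ over $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar b$ realize $p$, let $B=\hull{A\bar b}$, and write $\nu(x)=s(x,A)$. On $B\times\BB$, define
$$s\bigl((x,E),(y,F)\bigr)=s(x,y)\vee\bigl(\nu(x)\wedge[E\sd F]\bigr),\qquad P(x,E)=P(x).$$
By distributivity, the first expression equals $(s(x,y)\vee\nu(x))\wedge(s(x,y)\vee[E\sd F])$, which is symmetric by \eqref{E:sym}. Since $[E\sd G]\leq[E\sd F]\vee[F\sd G]$ and $\nu(x)\leq s(x,y)\vee\nu(y)$, we have
$$\nu(x)\wedge[E\sd G]\leq\bigl(\nu(x)\wedge[E\sd F]\bigr)\vee s(x,y)\vee\bigl(\nu(y)\wedge[F\sd G]\bigr).$$
This gives the triangle inequality. We have $h(x,E)=h(x)$, so the monotonicity of $e$ gives $d((x,E),(y,F))\geq d(x,y)$. Hence $B\times\BB$ is a marked space.

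For $a\in A$ we have $\nu(a)=h(a)$. Thus the points $(a,E)$ are at mutual distance $0$, and we identify them with $a$. By Proposition \ref{P:ext}, there is an embedding $(x,E)\mapsto x_E$ of $B\times\BB$ into $\UU$ which fixes $A$. For fixed $E$, the map $x\mapsto x_E$ is an embedding of $B$, so $\bar b_E$ realizes $p$ by Corollary \ref{C:elem}. By Lemma \ref{L:d} and \eqref{E:delta},
$$d(x_E,x_F)\leq2e\bigl(h(x),h(x)\vee[E\sd F]\bigr)\leq2\delta(0,[E\sd F])\leq\varphi(E\sd F).$$
Finally, $s(x_E,y_{\Omega\setminus E})\geq\nu(x)=s(x_E,A)$, so Lemma \ref{L:ind}(2) gives the independence.
\end{proof}

\begin{lemma}\label{L:four}
Let $A$ be full, and let $\bar a$ and $\bar b$ be realizations of $p\in S_n(A)$ which are independent over $A$. Then any two realizations of $p$ are the ends of a sequence $\bar c_0,\ldots,\bar c_4$ in which each pair of consecutive terms realizes $\tp(\bar a\bar b/A)$ in one of the two orders.
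\end{lemma}

\begin{proof}
Given $\bar c_0$ and $\bar c_4$, choose a realization $\bar c_2$ of $p$ independent from $\bar c_0\bar c_4$ over $A$. For $i=0,2$, choose $\bar b_i$ with $\bar c_i\bar b_i\equiv_A\bar a\bar b$. Since $\hull{A\bar c_0}\cap\hull{A\bar c_2}=A$, Lemma \ref{L:glue} gives $\bar c_1$ with $\bar c_0\bar c_1\equiv_A\bar a\bar b\equiv_A\bar c_2\bar c_1$. We find $\bar c_3$ in the same way.
\end{proof}

We can now prove (3). By Lemma \ref{L:hull}(1), tuples with the same type over $A$ have the same type over $\hull A$, so we may assume that $A$ is full. Take $(\bar b_E)$ from Lemma \ref{L:cube} and $(E_t)$ from Lemma \ref{L:phi}(2). The map $t\mapsto\bar b_{E_t}$ is uniformly continuous on $Q$ and takes values in the complete space $p(\UU)$. It therefore extends to a path in $p(\UU)$ from $\bar b_\emptyset$ to $\bar b_\Omega$. Applying automorphisms over $A$, we see that every pair realizing $\tp(\bar b_\emptyset\bar b_\Omega/A)$ is joined by a path in $p(\UU)$. By Lemma \ref{L:four}, any two points of $p(\UU)$ are joined by a concatenation of four such paths. The proof of Theorem \ref{T:main} is complete. \qed

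\begin{rmk}
The paths just constructed have a modulus of continuity which does not depend on $A$, $n$, $p$ or the endpoints.
\end{rmk}

\section{Consequences of the Main Result}

Because Theorem \ref{T:main}(3) allows arbitrary parameters, it also has a local form.

\begin{cor}
Any two realizations $\bar a,\bar b$ of $p\in S_n(A)$ are joined by a path in $p(\UU)$ which stays within distance $d(\bar a,\bar b)$ of $\bar a$. In particular, $p(\UU)$ is locally path-connected.
\end{cor}

\begin{proof}
Let $\lambda_i=s(a_i,b_i)$ and $z_i=a_i\vee b_i$. Then $z_i$ is the only point with $h(z_i)=s(z_i,a_i)=\lambda_i$, and likewise with $b_i$ in place of $a_i$. An automorphism sending $\bar a$ to $\bar b$ therefore fixes $\bar z$, so $\bar a\equiv_{A\bar z}\bar b$. Join $\bar a$ to $\bar b$ by a path of realizations of $\tp(\bar a/A\bar z)$. Each $\bar x$ on this path satisfies $d(x_i,z_i)=d(b_i,z_i)$. Hence $d(x_i,a_i)\leq d(b_i,z_i)+d(z_i,a_i)=d(a_i,b_i)$.
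\end{proof}

Connectedness also passes to imaginaries.

\begin{cor}\label{C:imag}
In any imaginary sort, the set of realizations of a complete type over a small set $A\subseteq\UU$ is path-connected. The same is true of Lascar strong types over any small set of imaginaries.
\end{cor}

\begin{proof}
The first set is the image, under the quotient map, of the set of realizations of a complete real type over $A$. For the second assertion, recall that equality of Lascar strong types is the transitive closure of the relation of having the same type over some small model containing the parameters.
\end{proof}

On a sphere in an $\R$-tree, the condition $d(x,y)<r$ defines an equivalence relation with open classes. Nothing of this kind happens in $T$.

\begin{cor}
Let $p$ be a complete type, in any imaginary sort, over a small subset of $\UU$. An equivalence relation on $p(\UU)$ with metrically open classes has only one class. This applies to every equivalence relation on $p(\UU)$ whose complement is type-definable.
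\end{cor}

\begin{proof}
The first assertion follows from Corollary \ref{C:imag}, and the second from the fact that type-definable sets are metrically closed.
\end{proof}

The next corollary is the counterpart of the compact range alternative in \cite{Gold}.

\begin{cor}
Every totally disconnected type-definable subset of an imaginary sort is compact. Thus a definable function with totally disconnected range has compact range.
\end{cor}

\begin{proof}
Suppose that the set is type-definable over the small set $A\subseteq\UU$. By Corollary \ref{C:imag}, each complete type over $A$ which meets the set has only one realization. The set is therefore small, and hence compact.
\end{proof}

In particular, there is no non-algebraic imaginary type on which the metric is discrete, or even an ultrametric. So $T$ interprets no infinite discrete structure and no richly branching $\R$-tree or $\R$-forest.

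\section{The Case of Hilbert Space}

The familiar stable theories with connected types are built from Hilbert spaces and probability algebras. We now show that $T$ contains neither. Let $X\subseteq\UU^n$ be type-definable over a small set $A$, and let $H$ be a real Hilbert space. In the spirit of \cite{CH}, call a function $v:X\to H$ \emph{$A$-definable} if the inner product $v(\bar x)\cdot v(\bar y)$ is the restriction of an $A$-definable predicate. Such a function is uniformly continuous. The following result parallels the absence of unitary representations for groups built on pathological submeasures \cite{HC,SS}.

\begin{thm}\label{T:hilb}
If $v:X\to H$ is $A$-definable, then $v(\bar x)$ depends only on $\tp(\bar x/A)$, and $v(X)$ is compact.
\end{thm}

\begin{proof}
We may assume that $A$ is full. Fix $p\in S_n(A)$ with $p(\UU)\subseteq X$, and take $(\bar b_E)$ from Lemma \ref{L:cube}. Write $v_E=v(\bar b_E)$. Given $\epsilon>0$, choose $k$ such that $\|v_E-v_F\|\leq\epsilon$ whenever $\varphi(E\sd F)\leq1/k$.

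Identify each subset of $D_k$ with its preimage in $\Omega$. The function $E\mapsto v_E$ on the finite group $(\mathcal P(D_k),\sd)$ has a Fourier expansion
$$v_E=\sum_{Z\subseteq D_k}(-1)^{|Z\cap E|}\,\widehat v_Z,\qquad\widehat v_Z\in H.$$
For each $F\subseteq D_k$, Parseval's identity gives
\begin{equation}\label{E:pars}
2^{-|D_k|}\sum_{E\subseteq D_k}\|v_E-v_{E\sd F}\|^2=4\sum_{|Z\cap F|\text{ odd}}\|\widehat v_Z\|^2.
\end{equation}

Choose a cell of level $k$ uniformly at random, view it as a subset of $D_k$, and let $F$ be a uniformly random subset of it. Then $\varphi(F)\leq1/k$, so the left side of \eqref{E:pars} is at most $\epsilon^2$. A given nonempty $Z$ meets the cell with probability at least $1/2$, so $|Z\cap F|$ is odd with probability at least $1/4$. Taking expectations yields
$$\sum_{Z\neq\emptyset}\|\widehat v_Z\|^2\leq\epsilon^2.$$
Now apply \eqref{E:pars} with $F=D_k$. We obtain $E$ with $\|v_E-v_{\Omega\setminus E}\|\leq2\epsilon$. The tuples $\bar b_E$ and $\bar b_{\Omega\setminus E}$ are independent over $A$, and $\|v(\bar x)-v(\bar y)\|$ depends only on $\tp(\bar x\bar y/A)$. By Lemma \ref{L:four}, the set $v(p(\UU))$ has diameter at most $8\epsilon$. As $\epsilon$ is arbitrary, $v$ is constant on $p(\UU)$.

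Thus $v$ factors through the compact set $S\subseteq S_n(A)$ of types of elements of $X$. The restriction map from the types over $A$ of elements of $X^2$ onto $S^2$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map. The inner product therefore induces a continuous function on $S^2$. It follows that the induced map $S\to H$ is continuous, so its range is compact.
\end{proof}

\begin{cor}
Even with parameters, $T$ interprets neither the unit ball of an infinite-dimensional Hilbert space nor an atomless probability algebra.
\end{cor}

\begin{proof}
Compose the quotient map from real tuples with the inclusion of the ball into the Hilbert space, or with the map sending an event to its indicator function in $L^2$. In either case we obtain a definable function whose range is not compact, contradicting Theorem \ref{T:hilb}.
\end{proof}

Two questions remain.

\begin{question}\label{Q:1}
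Is there a strictly simple theory with connected types which is supersimple, or one which is $\aleph_0$-categorical?
\end{question}

\begin{question}\label{Q:2}
Is there a strictly simple theory in which any two realizations of a complete type over a model are joined by a rectifiable path of realizations?
\end{question}

Our construction answers neither question. Concerning Question \ref{Q:1}, the proof of simplicity finds a countable base for each type, with no approximation by finite bases. Concerning Question \ref{Q:2}, Lemma \ref{L:phi} bounds the displacement over a time interval of length $1/R_k$ only by $2/k$, which gives no bound on the length of our paths.

\end{document}
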